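\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\IM}{Im}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[Sharp mass threshold for the cubic-quintic NLS]{The sharp mass threshold for the radial cubic-quintic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a radial $H^1$ solution of the cubic-quintic nonlinear Schr\"odinger equation on $\R^3$ scatters whenever its mass is smaller than that of the lightest ground state soliton, regardless of its energy. This threshold is optimal, and it lies strictly above the largest mass at which the virial functional is nonnegative. The proof rests on a Morawetz estimate whose weight at radius $r$ is a function of the mass inside the ball of radius $r$.
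\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the asymptotic behavior of solutions $u:\R\times\R^3\to\mathbb C$ to
\begin{equation}\tag{NLS}\label{NLS}
\begin{cases}
(i\partial_t+\Delta)u=-|u|^2u+|u|^4u,\\
u|_{t=0}=u_0\in H^1(\R^3).
\end{cases}
\end{equation}
All such solutions are global, and they conserve the mass and the energy
\[
M(u)=\int_{\R^3}|u|^2\,dx,\qquad E(u)=\int_{\R^3}\tfrac12|\nabla u|^2-\tfrac14|u|^4+\tfrac16|u|^6\,dx.
\]
We say that $u$ \emph{scatters} if there are $u_\pm\in H^1$ such that $\|u(t)-e^{it\Delta}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.

The basic solutions that do not scatter are the solitons $e^{i\omega t}P_\omega$. Here $0<\omega<\frac3{16}$, and $P_\omega$ is the positive radial solution of
\begin{equation}\label{GS}
-\Delta P_\omega+\omega P_\omega-P_\omega^3+P_\omega^5=0.
\end{equation}
Their mass diverges at both ends of the frequency interval, so we may define
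\[
m_*:=\min\{M(P_\omega):0<\omega<\tfrac3{16}\}.
\]

For a single focusing power, the ground state marks the scattering threshold, and the virial identity is what proves it; see \cite{KM,DHR}. Killip, Oh, Pocovnicu, and Visan \cite{KOPV} discovered that this mechanism is inadequate for \eqref{NLS}. They proved scattering in the part of the mass-energy plane on which
\[
V(u)=\|\nabla u\|_{L^2}^2+\|u\|_{L^6}^6-\tfrac34\|u\|_{L^4}^4
\]
is positive. This covers all energies exactly when the mass is below a number $m_0$, and they showed that $m_0<m_*$. Thus $V$ takes negative values, even on radial functions, at masses where there is no soliton.

Ardila and Murphy extended the virial theory to the equation with an inverse-square potential \cite{AM1}, leaving scattering beyond the virial region open. They also classified solutions on the soliton part of the boundary of that region \cite{AM2}. To our knowledge, the best mass threshold for \eqref{NLS} is that of Killip, Murphy, and Visan \cite{KMV}. Using a compactness argument, they obtained scattering for masses below $m_0+\eps$, for some unspecified $\eps>0$. The question raised in \cite{KOPV,KMV}, whether it is the solitons that delimit the scattering region, has remained open. We answer it for the mass threshold in the radial class.

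\begin{theorem}\label{Main}
Let $u_0\in H^1(\R^3)$ be radial with $M(u_0)<m_*$. Then the solution of \eqref{NLS} obeys
\[
\|u\|_{L^{10}_{t,x}(\R\times\R^3)}\le C(M(u_0),E(u_0))
\]
and scatters.
\end{theorem}

The result is optimal, since there is a radial soliton of every mass $m\ge m_*$. We do not treat non-radial data, an external potential, or the energy threshold at masses $m\geq m_*$.

Theorem~\ref{Main} follows, without concentration-compactness, from the next a priori estimate.

\begin{theorem}\label{Mor}
Let $0<m<m_*$. Every radial solution of \eqref{NLS} with $M(u)\le m$ satisfies
\[
\int_\R\int_{\R^3}|x|^2|u(t,x)|^6\,dx\,dt\le C(m)\,\|\nabla u\|_{L^\infty_tL^2_x}.
\]
\end{theorem}

To prove Theorem~\ref{Mor}, we put $v=ru$ and differentiate
\begin{equation}\label{action}
\int_0^\infty w(s(t,r))\IM(\bar vv_r)\,dr,\qtq{where}s(t,r)=\int_0^r|v(t,r')|^2\,dr'.
\end{equation}
Because the weight moves with the mass, the derivative depends only on $|u|$. We then have to find $w$ for which this derivative is positive at all masses below $m_*$. The right choice comes from the lightest soliton. At that soliton, a change of frequency rearranges the mass without changing its total, to first order. We take $w(s)$ to be the resulting displacement of the sphere that encloses mass $4\pi s$.

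Neither the soliton nor $w$ is explicit, so there are two further steps. First, we locate both of them by maximum principles and a convexity property of the soliton. Second, we subtract an exact derivative, as in the classical sufficiency theory of the calculus of variations. This reduces positivity to an algebraic inequality in two variables. The only numerical work is the evaluation of a few elementary expressions and series. We use none of the monotonicity properties of $\omega\mapsto M(P_\omega)$ conjectured in \cite{KOPV,LR} and studied in \cite{ZWZ}.

The functional \eqref{action} has several precedents. A constant $w$ gives the Lin--Strauss estimate \cite{LS}. An affine $w$ gives the one-dimensional interaction functional of \cite{CGT,PV}. Weights adapted to the density of the solution appear in the recent works \cite{SZ,Yang}, on energy-critical scattering and on blowup. Mass coordinates are standard for the quantum pressure term; see e.g.\ \cite{MO}. The passage from Theorem~\ref{Mor} to Theorem~\ref{Main} follows the perturbative scheme of Tao, Visan, and Zhang \cite{TVZ}.

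The remaining sections are arranged as follows.
\begin{itemize}
\item Section~\ref{S2} records the known results that we use.
\item Section~\ref{S3} constructs the displacement field and estimates it.
\item Section~\ref{S4} proves the sharp weighted inequality.
\item Section~\ref{S5} proves Theorems~\ref{Mor} and~\ref{Main}.
\end{itemize}

\section{Preliminaries}\label{S2}

We write $a_+=\max\{a,0\}$, and $X\lesssim Y$ for $X\le CY$. The norm $S^1(I)$ is the usual Strichartz norm of $u$ and $\nabla u$ on $I\times\R^3$.

\subsection{Global well-posedness and stability}

\begin{theorem}[\cite{Zhang,TVZ}]\label{GWP}
For $u_0\in H^1(\R^3)$, equation \eqref{NLS} has a unique global solution, which lies in $S^1(I)$ for every compact $I$. Mass and energy are conserved, and $u_0\mapsto u\in C(I;H^1)$ is continuous.
\end{theorem}

By the standard persistence of regularity argument, $H^2$ data give solutions in $C_tH^2_x\cap C^1_tL^2_x$. Completing a square shows that $\frac12\|\nabla u\|_{L^2}^2\le E(u)+\frac3{32}M(u)$.

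\begin{theorem}[{\cite[Theorem 1.1 and Lemma 3.10]{CKSTT}}]\label{Quintic}
For $K>0$ there is $L(K)$ such that any data with $\|\nabla\tilde u(t_0)\|_{L^2}\le K$ launch a global solution of $(i\partial_t+\Delta)\tilde u=|\tilde u|^4\tilde u$ with $\|\tilde u\|_{L^{10}_{t,x}}\le L(K)$.

Moreover, given $K$ and $L$, there is $\eps>0$ with the following property. Suppose that $(i\partial_t+\Delta)u=|u|^4u+e$ on $J\times\R^3$, that $u(t_0)=\tilde u(t_0)$ for some $t_0\in J$, and that
\[
\|\nabla u\|_{L^\infty_tL^2_x}\le K,\qquad\|u\|_{L^{10}_{t,x}}\le L,\qquad\|\nabla e\|_{L^2_tL^{6/5}_x}\le\eps.
\]
Then $\|u-\tilde u\|_{L^{10}_{t,x}(J\times\R^3)}\le1$.
\end{theorem}

\subsection{Ground states}

\begin{theorem}[{\cite[Theorem 2.2 and Proposition 2.4]{KOPV}}]\label{T:GS}
For $0<\omega<\frac3{16}$, equation \eqref{GS} has a unique positive radial solution $P_\omega\in H^1$. It is smooth and strictly decreasing, and $\partial_rP_\omega/P_\omega\to-\sqrt\omega$ at infinity. The map $\omega\mapsto P_\omega\in H^1$ is real analytic, and $M(P_\omega)\to\infty$ as $\omega\to0$ or $\omega\to\frac3{16}$. The operator $L_\omega=-\Delta+\omega-3P_\omega^2+5P_\omega^4$ has exactly one negative eigenvalue, counted with multiplicity.
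\end{theorem}

Fix $\omega$ with $M(P_\omega)=m_*$. Until the end of Section~\ref{S4}, the letter $x\in(0,\infty)$ denotes the radial variable of the soliton. A prime denotes $\partial_x$ and a dot denotes $x\partial_x$. Integrals without limits are over $(0,\infty)$. Set
\[
\vr=P_\omega^2,\qquad\nu=x^2\vr,\qquad U=x^2\vr^2,\qquad\theta=-\dot\vr/\vr>0.
\]
Then \eqref{GS} reads
\begin{equation}\label{theta}
\dot\theta=\tfrac12\theta^2-\theta+2x^2(\vr-\vr^2-\omega).
\end{equation}
We also define the pressure $\Pi(\rho)=-\frac12\rho^2+\frac23\rho^3$ and
\[
G=-\int_x^\infty2y\,\Pi(\vr)\,dy,\qquad H=U+6G,\qquad T=-\tfrac12\nu(\log\nu)''=\tfrac12\vr(\dot\theta-\theta+2).
\]
In particular,
\begin{equation}\label{Hdot}
\dot H=-4U(1-2\vr+\tfrac12\theta).
\end{equation}

\begin{lemma}\label{L:G}
We have $T=G-x^2\Pi(\vr)$, $\;4\omega\int\nu=\int U$, $\;G>0$, and $H+2(\theta-1)\vr>U$.
\end{lemma}

\begin{proof}
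By \eqref{theta}, the function $\vr[(1-\frac\theta2)^2+x^2(\frac12\vr-\frac13\vr^2-\omega)]$ has the same derivative as $G$. Both vanish at infinity, so they are equal. This gives the first identity and $G(0)=\vr(0)$. As $G'$ can change sign only from $+$ to $-$, we get $G>0$. Next,
\[
[xG-x\vr(1-\tfrac\theta2)]'=\tfrac12\nu(\vr-4\omega),
\]
and the bracket vanishes at $0$ and $\infty$. This gives the second identity. Since $\vr$ decreases, it also gives $G\ge\vr(1-\frac\theta2)$, and the last claim follows.
\end{proof}

\section{Analysis of the minimal-mass soliton}\label{S3}

Let $\phi=\partial_\omega\log P_\omega^2$. By the choice of $\omega$ we have $\int\nu\phi=0$. Define
\[
\xi=\frac1\nu\int_0^x\nu\phi\,dy=-\frac1\nu\int_x^\infty\nu\phi\,dy,\qquad A=\xi',\qquad B=\frac\xi x.
\]
The functions $A$ and $B$ are smooth and even, and $\dot B=A-B$. We also need
\begin{align*}
D&=\tfrac12\int_x^\infty U(A+2B)(1-\tfrac{16}3\vr)\,dy,\\
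W&=\int_x^\infty y\vr^2\big[\tfrac13A+B-\tfrac49\vr(2A+5B)\big]\,dy,\\
\kappa&=W+U\big[\tfrac13(A+B)-\vr(\tfrac23A+\tfrac89B)\big].
\end{align*}
The goal of this section is the following.

\begin{proposition}\label{P:bounds}
We have $\vr<0.55$ and $0<B(0)\le B\le A\le2B$. Moreover $xW\ge\frac23D$ and $\kappa\ge0$. The quantities $\delta=D/(xUB)$ and $e=\delta-\frac83\vr$ satisfy
\begin{equation}\label{range}
\delta\ge0,\qquad|e|\le\tfrac12,\qquad e\le\tfrac3{14}(1+4\vr^{1/3}).
\end{equation}
\end{proposition}

\subsection{The displacement field}

Put
\[
\zeta=A-B,\qquad g=U\theta(8\vr-1),\qquad F=D+\tfrac12xUB(1-\tfrac{16}3\vr).
\]

\begin{lemma}\label{L:eq}
As $x\to\infty$, we have $A,B\to\frac1{2\omega}$ and $\nu A'\to0$. Furthermore,
\begin{gather}
\kappa=TA-\tfrac16(\nu A')',\label{kappa}\\
x(x\vr A')'=\vr(\ddot A-\theta\dot A)=H\zeta-2F/x,\label{Aeq}\\
F=\int_0^xBg\,dy=-\int_x^\infty Bg\,dy.\label{F}
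\end{gather}
\end{lemma}

\begin{proof}
Differentiating \eqref{GS} in $\omega$ gives $L_\omega\partial_\omega P_\omega=-P_\omega$, that is,
\begin{equation}\label{phi}
(\nu\phi')'=2\nu[1-\vr(1-2\vr)\phi].
\end{equation}
As $\partial_\omega P_\omega\in H^2$, both $\nu\phi'$ and $\vr\phi$ vanish at infinity. Since $\nu'/\nu\to-2\sqrt\omega$, l'H\^opital's rule gives $\phi'\to-\omega^{-1/2}$, and then $B\to\frac1{2\omega}$. Also $\nu A=\nu\phi-\nu'\xi\to0$ and $(\nu A)'=\nu\phi'+2T\xi$, where $T=O(U)$ at infinity. Hence $A\to\frac1{2\omega}$ and $\nu A'\to0$.

The identity $T=G-x^2\Pi$ holds at every frequency. We apply to it the operator $\mathsf D=\partial_\omega-\xi\partial_x$, with $\xi=\nu^{-1}\int_0^x\nu\phi$. This operator annihilates $s=\int_0^x\nu$, so it commutes with $\partial_s=\nu^{-1}\partial_x$. We have $\mathsf D\nu=\nu A$, $\mathsf D\vr=\vr(A+2B)$, and $T=-\frac12\nu^2\partial_s^2\nu$. Therefore
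\begin{align*}
\mathsf DT&=3TA-\tfrac12(\nu A')',\\
\mathsf D(-x^2\Pi)&=x^2[2B\Pi-(A+2B)\vr\,\partial_\rho\Pi]=3(\kappa-W),\\
\mathsf DG&=\int_x^\infty2y[(A+B)\Pi-(A+2B)\vr\,\partial_\rho\Pi]\,dy=3W,
\end{align*}
where the last line uses one integration by parts. This proves \eqref{kappa}, which we may rewrite as
\[
(\nu A')'=6GA-6W+U(A-2B+\tfrac{16}3\vr B).
\]
The right side is also the derivative of $2D-6x(W-BG)$. Comparing at infinity,
\[
\nu A'=2D-6x(W-BG).
\]
Dividing this by $x$ and subtracting it from the previous display gives \eqref{Aeq}. Evaluating it at $x=0$ gives $D(0)=0$. Since $F'=Bg$, we obtain \eqref{F}.
\end{proof}

Let $F_1(x)=\int_0^xg\,dy$.

\begin{lemma}\label{L:sign}
There is $R\ge0$ with $\vr(R)>\frac18$ such that $B,F\le0$ on $(0,R]$, while on $(R,\infty)$ the function $B$ is positive and nondecreasing and $F\le BF_1$. Moreover $F_1>0$ on $(0,\infty)$, and
\begin{equation}\label{316}
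\int x^2\vr^3\ge\tfrac3{16}\int x^2\vr^2.
\end{equation}
\end{lemma}

\begin{proof}
The restriction of $\partial_\omega P_\omega$ to any component of $\{\phi>0\}$ is a negative direction for $L_\omega$. By Theorem~\ref{T:GS} there is only one such component. Now $\nu\xi$ vanishes at $0$ and $\infty$ and is positive for large $x$. Hence there is $R\geq0$ with $B\le0$ on $(0,R]$ and $B>0$ on $(R,\infty)$.

Integrating \eqref{phi} and using $\nu\phi=(\nu\xi)'$, we find $\int UB\theta(1-4\vr)=\int\nu$. Together with $\int Bg=0$, this gives $\int UB\theta=8\int UB\theta\vr>0$. But $\int UB\theta(\vr-\vr(R))<0$, so $\vr(R)>\frac18$.

Define $x_\circ>R$ by $\vr(x_\circ)=\frac18$. By \eqref{F}, the function $F$ is nonpositive on $(0,R]$, increases on $[R,x_\circ]$, and then decreases to zero. Equation \eqref{Aeq} can be written
\[
\vr\ddot\zeta=(\theta-1)\vr\dot\zeta+(H+\theta\vr)\zeta-2F/x.
\]
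So $F>0$ at a positive local maximum of $\zeta$, and $F<0$ at a negative local minimum. Recall that $\zeta$ vanishes at $0$ and $\infty$.

Suppose $\zeta(x_2)<0$ for some $x_2>R$. Then $F<0$ at a point of the same nodal interval of $\zeta$, which forces $R>0$. As $B(R)=0<B(x_2)$, the function $\zeta=\dot B$ has a positive local maximum to the left of that interval, and $F>0$ there. This contradicts the sign pattern of $F$. Thus $B$ is nondecreasing on $(R,\infty)$.

For $x>R$ let $x_1=\min\{x,x_\circ\}$. Then $(B-B(x_1))g\le0$ on $(0,x)$, so $F(x)\le B(x_1)F_1(x)$. Since $F>0$ on $[x_\circ,\infty)$, this yields $F_1>0$ and $F\le BF_1$. Finally, \eqref{316} is the statement $F_1(\infty)\ge0$.
\end{proof}

We keep the notation $x_\circ$ from this proof.

\subsection{The shape of the soliton}

\begin{lemma}\label{L:shape}
With $N=\frac{20}7$, the function $\vr^{-1/N}$ is convex in $x^2$. Equivalently, $\dot\theta\ge\theta(2-\theta/N)$.
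\end{lemma}

\begin{proof}
We first prove the statement for every $N\ge2$ such that
\begin{equation}\label{Ncond}
\omega\ge\frac{(N-1)(N-2)^2}{16(2N-1)}.
\end{equation}
Let $Y=\dot\theta-\theta(2-\theta/N)$ and $\eta=\theta x^{-2}\vr^{-1/N}$. The function $\eta$ is $2N$ times the derivative of $\vr^{-1/N}$ with respect to $x^2$, and $\dot\eta/\eta=Y/\theta$. From \eqref{theta} one computes
\begin{gather*}
(x\vr Y)'=\tfrac2Nx^2\theta\vr^{1+1/N}\big[\tfrac{N-1}2\eta-\Psi(\vr)\big],\\
\Psi(\rho)=\rho^{-1/N}\big[(N-2)\rho-2(N-1)\rho^2+2\omega\big].
\end{gather*}
Condition \eqref{Ncond} says that $\Psi$ is nonincreasing. On a maximal interval where $Y<0$, the bracket in the first line is therefore strictly decreasing. But $x\vr Y$ vanishes at both ends of such an interval, bounded or not. Hence $x\vr Y\ge0$ on it, a contradiction.

Next we show that convexity for a given $N$ bounds $\omega$ from below. This is a reverse H\"older inequality of Berwald--Borell type \cite{Borell}. Let $I_j=\int x^2\vr^j$. Choose $\bar\vr=c_1(1+c_2x^2)^{-N}$ with the same $I_2$ and $I_3$. Let $y(\ell)$ and $\bar y(\ell)$ be the radii of $\{\vr>\ell\}$ and $\{\bar\vr>\ell\}$, so that $I_j=\frac j3\int y^3\ell^{j-1}\,d\ell$. By convexity, $\{y>\bar y\}$ is an interval, with endpoints $\ell_1,\ell_2$ say. Thus
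\[
\int(y^3-\bar y^3)(\ell-\ell_1)(\ell-\ell_2)\,d\ell\le0,
\]
strictly unless $\vr=\bar\vr$. This gives $I_1\le\bar I_1$. Hence $I_1I_3/I_2^2\le C_N$, where $C_N$ is the value of this ratio for $(1+x^2)^{-N}$. By Lemma~\ref{L:G} and \eqref{316},
\[
\omega=\frac{I_2}{4I_1}\ge\frac3{64C_N},\qquad C_2=\frac72,\qquad C_{5/2}=\frac{2^{24}}{675675\pi^2}<2.52.
\]
Now \eqref{Ncond} holds for $N=2$, so $\omega\ge\frac3{224}$. Then it holds for $N=\frac52$, so $\omega\ge0.0186$. For $N=\frac{20}7$ the right side of \eqref{Ncond} is less than $0.0181$.
\end{proof}

From now on $N=\frac{20}7$. Define
\[
F_2(x)=-\int_x^\infty yg\,dy,\qquad f_1=\frac{F_1}{xU},\qquad f_2=\frac{F_2}{x^2U},\qquad f_3=\frac{F_2(\max\{x,x_\circ\})}{x^2U},
\]
and $\hat f=\min\{f_1,f_2\}$. These depend on the soliton only.

\begin{lemma}\label{L:f}
The following statements hold.
\begin{itemize}
\item[(i)] $\hat f\le1$ everywhere, and $f_2\le\frac57+\frac67\vr^{1/3}$ where $\vr\le\frac1{27}$.
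\item[(ii)] If $\vr\le\frac12$ and $\theta\le\frac32$, then $f_1\le4\vr\theta$.
\item[(iii)] If $\frac18\le\vr\le\frac12$ and $\theta\ge\frac32$, then $f_3\le\frac74-2\vr$.
\item[(iv)] If $\vr(0)\ge0.55$, then $F_2\le0$ wherever $\vr\ge\frac12$.
\end{itemize}
In particular, by \textup{(i)} and \textup{(ii)},
\begin{equation}\label{fhat}
\hat f\le1-2\vr+4\vr\theta\qtq{wherever}\vr\le\tfrac12.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and set $\Lambda(\mu)=y(\mu\vr(x))^2/x^2$, with $y(\ell)$ as above. Then
\[
f_1=\int_1^\infty\Lambda^{3/2}\mu(8\vr\mu-1)\,d\mu,\qquad f_2=\int_0^1\Lambda^2\mu(1-8\vr\mu)\,d\mu.
\]
Let $\Lambda_\vartheta=1+\frac{2N}\vartheta(\mu^{-1/N}-1)$. By Lemma~\ref{L:shape}, on its support $\Lambda$ is a concave function of $\mu^{-1/N}$, with tangent $\Lambda_\theta$ at $\mu=1$. The quotient $\Lambda/\Lambda_\vartheta$ equals $1$ at $\mu=1$. It is nonincreasing for $\mu\ge1$ if $\theta\le\vartheta<2N$, and nondecreasing for $\mu\le1$ if $\theta\ge\vartheta$. In either integral, freezing this quotient at the point of the range closest to $\mu=1/(8\vr)$ can only increase the value. Hence
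\begin{equation}\label{dich}
f_1\le(a_1\vr-b_1)_+\ \text{ if }\theta\le\vartheta<2N,\qquad f_2\le(b_2-a_2\vr)_+\ \text{ if }\theta\ge\vartheta,
\end{equation}
where the coefficients are obtained by replacing $\Lambda$ with $(\Lambda_\vartheta)_+$:
\begin{gather*}
a_1=\tfrac{8\vartheta}5S_3,\qquad b_1=\tfrac\vartheta5S_2,\\
S_j=\frac52\int_0^1\frac{\lambda^{3/2}\,d\lambda}{[1-\frac\vartheta{2N}(1-\lambda)]^{jN+1}}=\sum_{k\ge0}\frac{(jN+1)_k}{(7/2)_k}\Big(\frac\vartheta{2N}\Big)^k,\\
a_2=\frac83\Big(1+\frac{80}{53\vartheta}+\frac{1600}{1219\vartheta^2}\Big),\qquad b_2=\frac12+\frac{40}{33\vartheta}+\frac{800}{429\vartheta^2}.
\end{gather*}
Here $(c)_k=c(c+1)\cdots(c+k-1)$. The ratio of consecutive terms of $S_j$ decreases, so its tails are bounded by geometric series. Summing at most $21$ terms gives the following bounds.
\[
\begin{array}{c|c|cc|cc}
\text{range of }\vr&\vartheta&a_1\le&b_1\ge&a_2\ge&b_2\le\\\hline
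{[1/27,\,0.05]}&3&88&3.4&4.39&1.12\\
{[0.05,\,0.07]}&2.7&47&2.3&4.63&1.21\\
{[0.07,\,0.095]}&2.4&27&1.6&4.95&1.33\\
{[0.095,\,0.13]}&2.1&16.2&1.12&5.37&1.501\\
{[0.13,\,0.17]}&1.8&10.1&0.8&5.98&1.75\\
{[0.17,\,0.22]}&1.5&6.4&0.56&6.9&2.14\\
{[0.22,\,0.33]}&1.2&4&0.38&8.45&2.81\\
{[0.33,\,0.55]}&0.75&1.9&0.19&14.2&5.44
\end{array}
\]

(i) In each row, both bounds in \eqref{dich} are at most $1$ on the stated range. For $\vr\ge0.55$ we have $f_2\le0$, since $b_2\le0.55a_2$ for all $\vartheta$.

It remains to treat $h:=\vr^{1/3}\le\frac13$. As $f_1>0$ and $88/27<3.4$, the first row shows that $\theta>3$ when $h=\frac13$. By Lemma~\ref{L:shape}, $(2N-\theta)\vr^{-1/N}$ is nonincreasing, so
\[
\theta\ge\tfrac17(40-57h)\qtq{for}h\le\tfrac13.
\]
In particular $\theta\ge4.08$ for $h\le\frac15$. There $T\ge0$ by Lemma~\ref{L:G}, so $\dot\theta\ge\theta-2\ge\theta/2$. Therefore
\[
\theta\ge4.08+\tfrac32\log\tfrac1{5h}\ge4.08+3\,\frac{0.2-h}{0.2+h}\qtq{for}h\le\tfrac15.
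\]
These two bounds imply
\begin{equation}\label{tail}
\theta\,(3+14h+56h^3)\ge20+24h\qtq{for}h\le\tfrac13.
\end{equation}
Indeed, on $[\frac15,\frac13]$ we need $-20+221h-798h^2+2240h^3-3192h^4\ge0$, and this polynomial is concave and positive at both endpoints. On $(0,\frac15]$ it suffices that $0.248-1.74h-9h^2+79h^3\ge0$, and the minimum of this cubic over $h>0$ exceeds $0.04$. Now \eqref{tail} says exactly that $x^2U(\frac57+\frac67h)-F_2$ is nonincreasing in $x$. This function vanishes at infinity, so (i) follows.

(ii) Take $\vartheta=\theta$. As $S_3$ increases with $\vartheta$ and $S_2\ge1$, the sixth row gives $f_1\le\theta(4.27\vr-0.2)_+\le4\vr\theta$.

(iii) Here $f_3\le\int_0^{1/(8\vr)}\Lambda_{3/2}^2\,\mu(1-8\vr\mu)\,d\mu$. With $a=(8\vr)^{1/N}\ge1$, this gives
\[
f_3\le\frac{7.9-29.3a+29.2a^2}{384\vr^2}\le\frac{7.8a^4}{384\vr^2}=1.3\,(8\vr)^{-3/5}.
\]
The last expression is convex in $\vr$, and it is below $\frac74-2\vr$ at $\vr=\frac18$ and at $\vr=\frac12$.

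(iv) Consider the point where $\vr=\frac12$. Since $\Lambda_\theta\ge0$ at $\mu=\vr(0)/\vr$, Bernoulli's inequality gives $\vr\ge\vr(0)(1-\frac\theta2)$. Thus $\theta\ge\frac2{11}$. For $\vartheta=\frac2{11}$ we have $b_2<\frac12a_2$, so $F_2\le0$ at this point. Finally, $F_2$ increases on $(0,x_\circ)$.
\end{proof}

\subsection{Bounds for the displacement field}

\begin{lemma}\label{L:height}
We have $\vr(0)<0.55$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{L:f}(iv), the set $\{F_2>0\}$ is an interval $(x_1,\infty)$ with $0<x_1<x_\circ$, on which $\vr<\frac12$. As $F_2(0)\le0$, we have
\[
F_2\le\int_0^xyg\,dy\le\min\{x,x_\circ\}F_1\le xF_1,
\]
so $f_2=\hat f$. By \eqref{Hdot} and \eqref{fhat},
\[
x(H-2F_2/x^2)'=-4U(1-2\vr+4\vr\theta-f_2)\le0\qtq{on}(x_1,\infty).
\]
Hence $H\ge2F_2/x^2$ there.

Multiply \eqref{Aeq} by $\zeta$ and integrate, using $(x\zeta)'=xA'$, $\zeta=xB'$, and $F'=Bg$. This gives
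\[
\int\nu(A')^2+H\zeta^2+2B^2g=0.
\]
On the other hand, $g\ge0$ on $(0,x_1)$ and $xg=F_2'$, so
\[
\int B^2g\ge-\int_{x_1}^\infty\frac{F_2}{x^2}(2B\zeta-B^2)\ge-\int_{x_1}^\infty\frac{F_2}{x^2}\zeta^2\ge-\frac12\int H\zeta^2.
\]
Thus $A$ is constant and $\zeta\equiv0$. Then $F\equiv0$ by \eqref{Aeq}, which contradicts $F(x_\circ)>0$.
\end{proof}

\begin{lemma}\label{L:2B}
We have $A\le2B$.
\end{lemma}

\begin{proof}
Let $Z=A-2B$, which has a negative limit at infinity. Suppose that $z:=\max Z>0$, and put $\tilde B=B+z$. Then $(\tilde B/x)'=(Z-z)/x^2\le0$. So $\tilde B>0$ on $(0,\infty)$, and $\tilde B\gtrsim x$ near $0$. If the maximum were at $x=0$, we would have $\tilde B=O(x^2)$. Thus it is attained at some $x_1>0$.

For $x>R$, Lemma~\ref{L:sign} and the monotonicity of $\tilde B/x$ in \eqref{F} give
\begin{equation}\label{Fbd}
F/(xU)\le\min\{Bf_1,\ \tilde Bf_3\}.
\end{equation}
At $x_1$ we have $\zeta=\tilde B>0$ and $\dot A=2\zeta$, so \eqref{Aeq} yields
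\begin{equation}\label{atmax}
0\ge\vr\ddot Z=[H+2(\theta-1)\vr]\zeta-2F/x.
\end{equation}
By Lemma~\ref{L:G}, it follows that $F>\frac12xU\tilde B$ at $x_1$. Hence $x_1>R$ and $f_1(x_1)>\frac12$. Wherever $\vr\ge\frac12$, Lemma~\ref{L:height} gives
\[
f_1\le4\int_{1/2}^{0.55}\ell(8\ell-1)\,d\ell<\tfrac12.
\]
We conclude that $\vr<\frac12$ on $[x_1,\infty)$.

Now let $\Xi=HB-2F/x-\vr\dot A$, which vanishes at infinity. By \eqref{Hdot}, \eqref{Aeq}, and \eqref{F},
\[
\dot\Xi=-4\big[UB(1-2\vr+4\vr\theta)-F/x\big].
\]
The right side of \eqref{atmax} equals $2\theta\vr\zeta+zH+\Xi$, and at $x_1$
\[
zH+\Xi=4\int_{x_1}^\infty\Big[z(1-2\vr+\tfrac12\theta)+B(1-2\vr+4\vr\theta)-\frac F{yU}\Big]\frac{U\,dy}y.
\]
We claim that the integrand is nonnegative. By \eqref{Fbd}, we have the following.
\begin{itemize}
\item If $\vr\le\frac18$, then $f_3=f_2$ and $F/(yU)\le\tilde B\hat f$. We apply \eqref{fhat} and $4\vr\le\frac12$.
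\item If $\vr\ge\frac18$ and $\theta\le\frac32$, then $F/(yU)\le4\vr\theta B$ by Lemma~\ref{L:f}(ii).
\item If $\vr\ge\frac18$ and $\theta\ge\frac32$, then $F/(yU)\le\tilde B(1-2\vr+\frac12\theta)$ by Lemma~\ref{L:f}(iii), and $\frac12\le4\vr$.
\end{itemize}
This proves the claim, so $\ddot Z(x_1)>0$. That contradicts \eqref{atmax}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:bounds}]
By Lemma~\ref{L:2B}, $B/x$ is nonincreasing. Hence $R=0$ and $B\gtrsim x$ near $0$. As $B$ is smooth and even, $B(0)>0$. Lemma~\ref{L:sign} now gives $B(0)\le B\le A$ and $0\le F\le BF_1$.

With $x_1=\max\{x,x_\circ\}$, formula \eqref{F} also gives $F(x)\le B(x_1)F_2(x)/x_1$. Therefore
\[
0\le e+\tfrac12=F/(xUB)\le\hat f,
\]
and the bounds on $e$ follow from Lemma~\ref{L:f}(i). Next, $D$ vanishes at $0$ and $\infty$, and $D'$ changes sign once, from $+$ to $-$. So $\delta\ge0$.

Using $\delta\le\frac12+\frac83\vr$, we compute
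\[
x\big(W-\tfrac{2D}{3x}\big)'=U\big[\tfrac23\delta B-\tfrac13B-\vr(\tfrac89A+\tfrac43B)\big]\le-U\vr\big(\tfrac89A-\tfrac49B\big)\le0.
\]
Thus $xW\ge\frac23D$. Finally, this bound and $\delta\ge\frac83\vr-\frac12$ give
\[
\kappa\ge U\big[\tfrac13A(1-2\vr)+\tfrac89\vr B\big]\ge0.\qedhere
\]
\end{proof}

\section{Variational analysis}\label{S4}

\subsection{An algebraic inequality}

For $\tau,q>0$, let $I=\alpha-\beta q+\gamma q^4$, where
\begin{align*}
\alpha&=\tfrac{\sigma+1}3\tau^3+\tfrac{\sigma+10}{24}-\vr(\tfrac23\sigma+\tfrac89)(\tau^3-1)+\delta\big(\tfrac23\tau^3-\tfrac{11}{12}+\tfrac1{4\tau}\big),\\
\beta&=\tfrac\sigma2\tau^2+\tau,\\
\gamma&=\tfrac{\sigma+2}8+\vr\big[\tfrac23\sigma(\tau^3-1)+\tfrac43(\tau^2-1)\big]-\tfrac74\delta\big(1-\tfrac1\tau\big).
\end{align*}
In this subsection $\sigma$, $\vr$, and $e$ are parameters, and $\delta=e+\frac83\vr$. Note that $I$ is affine in $\sigma$ for fixed $(\vr,e)$, and affine in $(\vr,e)$ for fixed $\sigma$.

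\begin{lemma}\label{L:alg}
If $1\le\sigma\le2$, $0\le\vr\le\frac35$, and \eqref{range} holds, then $I\ge0$.
\end{lemma}

\begin{proof}
In Steps 1--3 we take $\sigma=1$. Then, at fixed $e$, the AM--GM inequality gives
\begin{equation}\label{mono}
\partial_\vr\alpha=\tfrac29\big(\tau^3-4+\tfrac3\tau\big)\ge0,\qquad\partial_\vr\gamma=\tfrac23\tau^3+\tfrac43\tau^2+\tfrac{14}{3\tau}-\tfrac{20}3\ge0.
\end{equation}

\textbf{Step 1: $e\le\frac3{14}$.} By \eqref{mono} and $\delta\ge0$, it suffices to treat the three points $(\vr,e)=(0,0)$, $(\frac3{16},-\frac12)$, and $(0,\frac3{14})$. At these points, $I\ge0$ is the sum of the two weighted AM--GM inequalities in the corresponding line below:
\begin{align}
\tfrac12\tau^2q&\le\tfrac13\tau^3+\tfrac1{24}+\tfrac18q^4,&\tau q&\le\tfrac13\tau^3+\tfrac5{12}+\tfrac14q^4;\label{AG1}\\
\tfrac12\tau^2q&\le\tfrac5{24}\tau^3+\tfrac16+\tfrac18\tau^3q^4,&\tau q&\le\tfrac16\tau^3+\tfrac7{12}+\tfrac14\tau^2q^4;\label{AG2}\\
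\tfrac12\tau^2q&\le\tfrac38\tau^3+\tfrac1{8\tau}q^4,&\tau q&\le\tfrac{73}{168}\tau^3+\tfrac{11}{42}+\tfrac3{56\tau}+\tfrac1{4\tau}q^4.\notag
\end{align}

\textbf{Step 2: $e\ge\frac3{14}$ and $\tau\le1$.} By Step 1 and \eqref{mono}, it suffices to treat $(\vr,e)=(0,\frac12)$. There $\alpha=\tau^3+\frac1{8\tau}$ and $\gamma=\frac{7-4\tau}{8\tau}$. Minimizing in $q$, we need $256\alpha^3\gamma\ge27\beta^4$, that is,
\[
(8\tau^4+1)^3(7-4\tau)\ge27\tau^8(2+\tau)^4.
\]
Equality holds at $\tau=1$. The logarithmic derivative of the quotient of the two sides is $4/\tau$ times
\[
1-\frac3{8\tau^4+1}-\frac\tau{7-4\tau}-\frac\tau{2+\tau}.
\]
This is negative for $\tau\le0.7$. On $[0.7,1]$ it is concave, and at $\tau=1$ it vanishes with derivative $\frac5{27}$. So it is nonpositive on $(0,1]$, as required.

\textbf{Step 3: $e\ge\frac3{14}$ and $\tau\ge1$.} Write $e=\frac3{14}(1+\lambda)$, so that $0\le\lambda\le\frac43$ and $\vr\ge\lambda^3/64$. Put
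\[
d=\tau-1,\qquad z=\lambda d,\qquad\eps=1-\tfrac1\tau,\qquad b=1-\tfrac23\eps.
\]
By \eqref{mono} we have $\frac83\tau^{-3}I\ge a-4b(q/\tau)+c(q/\tau)^4$. Here $a$ is $\frac83\tau^{-3}\alpha$ evaluated at $\vr=0$, and $c$ is $\frac83\tau\gamma$ evaluated at $\vr=\lambda^3/64$. Explicitly,
\begin{align*}
a-2b&=b^2+\lambda\eps+\eps^2\big[\tfrac{29}9-\tfrac{11}9\eps-(1+\lambda)(\tfrac57+\tfrac1{21}\eps-\tfrac17\eps^2)\big],\\
c&=1-z+z^2\big(\tfrac13\lambda+\tfrac16z+\tfrac1{36}zd\big).
\end{align*}
Since $\frac13\lambda+\frac1{36}zd\ge z/\sqrt{27}$, we have $c\ge1-z+0.359z^3\ge0.357$. As $4bX\le2b+2bX^2\le2b+b^2/c+cX^4$, it suffices to prove
\begin{equation}\label{goal}
c\,(a-2b)\ge b^2.
\end{equation}
If $d\ge\frac53$, then $b\le\frac7{12}$ and $a\ge\frac{136}{63}$. So $a-2b\ge0.99$, and \eqref{goal} holds.

Now let $d\le\frac53$. We have $(a-2b)/b^2=1+z+d^2k$, where
\[
(3+d)^2k=\lambda(3-d)+29-11\eps-(1+\lambda)\big(\tfrac{45}7+\tfrac37\eps-\tfrac97\eps^2\big).
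\]
The right side decreases in $\lambda$. At $\lambda=\frac43$ it equals $9+\frac6\tau+\frac3{\tau^2}-\frac43d$. Hence
\[
(3+d)^2\big[(1+2d)k-\tfrac{16}9\big]\ge5+6d-\tfrac{40}9d^2-\tfrac3{(1+d)^2}\ge0,
\]
the last function being concave and positive at $d=0$ and $d=\frac53$. Next we note that $c(1+z)^2\ge1$. For $z\ge1$ this follows from $c\ge0.357$. For $z\le1$ it follows from
\[
(1-z+\tfrac13z^3)(1+z)^2=1+z(1-z)(1-\tfrac23z^2)+\tfrac13z^5.
\]
Let $\mu=(1+z)(2\lambda+z)$. We have $\lambda^2(1+2d)=\lambda(\lambda+2z)\le\frac13(2\lambda+z)^2$, and $\mu^2(1-\frac\mu6)\le\frac{16}3$. Therefore
\[
\lambda^2\big(1-\tfrac\mu6\big)\le\frac{16}{9(1+2d)(1+z)^2}\le ck.
\]
Since $c(1+z)\ge1-z^2(1-\frac\mu6)$, we obtain $c(1+z+d^2k)\ge1$. This is \eqref{goal}.

\textbf{Step 4: $\sigma>1$.} The first inequalities in \eqref{AG1} and \eqref{AG2} say that $\partial_\sigma I\ge0$ at $\vr=0$ and at $\vr=\frac3{16}$. This settles $\vr\le\frac3{16}$. At $\vr=\frac3{16}$ every $|e|\le\frac12$ satisfies \eqref{range}. So it remains to treat $\sigma=2$, $\vr=\frac35$, and $e=\pm\frac12$.

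As in Step 3, it suffices that $\gamma>0$ and $\mathcal P:=\tau^2[8\gamma(2\alpha-\beta)-\beta^2]\ge0$. The first condition follows from the second by continuity, since $\gamma=\frac12$ at $\tau=1$. For $e=-\frac12$ and $e=\frac12$, respectively,
\begin{align*}
\frac{100\mathcal P}{(\tau-1)^2}&=512\tau^6+896\tau^5-100\tau^4-2816\tau^3-572\tau^2+2904\tau+847,\\
\frac{300\mathcal P}{(\tau-1)^2}&=4096\tau^6+10368\tau^5+12500\tau^4-12688\tau^3-6236\tau^2+4872\tau+9261.
\end{align*}
In both polynomials, the odd part and the even part are separately positive by AM--GM.
\end{proof}

\subsection{The sharp weighted inequality}

Let $s_*(x)=\int_0^x\nu\,dy$. Define smooth functions $w$ and $k$ on $(0,\frac{m_*}{4\pi})$ by
\[
w(s_*(x))=\xi(x),\qquad k(s_*(x))=\kappa(x)/\nu(x)^4.
\]
Primes on $w$ denote derivatives in $s$. Thus $w'(s_*)=A/\nu$, and Proposition~\ref{P:bounds} gives
\begin{equation}\label{wprop}
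w>0,\qquad k\ge0,\qquad w'\gtrsim1,\qquad w'(s)\lesssim s^{-2/3}\ \text{ near }s=0.
\end{equation}

For a radial $f\in H^2(\R^3)$, write $\rho=|f|^2$, $n=r^2\rho$, and $s(r)=\int_0^rn$. When $\mu>0$ and $\mu M(f)<m_*$, we define
\begin{gather*}
\K_\mu(f)=\mu^3\int k(\mu s)n^4\,dr,\\
\C_\mu(f)=\tfrac12\int\partial_r[r^2w(\mu s)]\rho^2\,dr,\qquad\Q_\mu(f)=\tfrac23\int\partial_r[r^2w(\mu s)]\rho^3\,dr.
\end{gather*}
The integrals are over $\{s>0\}$, and the integrands are nonnegative. The one-dimensional Sobolev inequality for $rf$ gives $n\lesssim s^{1/2}\|\nabla f\|_{L^2}$ and $n\lesssim r\|\nabla f\|_{L^2}^2$. Hence
\begin{equation}\label{dom}
(r^2s^{-2/3}n+r)\rho^2\le C(\|f\|_{H^1})\,\rho,\qquad\int\rho\,dr\lesssim\|\nabla f\|_{L^2}^2,
\end{equation}
the second bound being Hardy's inequality. In particular $\C_\mu$ and $\Q_\mu$ are finite.

\begin{proposition}\label{P:sharp}
If $f\in H^2(\R^3)$ is radial and $\mu M(f)<m_*$, then
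\[
\sqrt\mu\,\C_\mu(f)\le\K_\mu(f)+\Q_\mu(f).
\]
\end{proposition}

\begin{proof}
The function $\tilde f(r)=\mu^{-1/4}f(\mu^{-1/2}r)$ has mass $\mu M(f)$, and
\[
(\K_1,\C_1,\Q_1)(\tilde f)=(\mu^{-1/2}\K_\mu,\ \C_\mu,\ \mu^{-1/2}\Q_\mu)(f).
\]
So we may assume $\mu=1$ and $f\ne0$. On $\{s>0\}=(r_0,\infty)$, define a bounded $C^1$ function $x(r)$ by $s_*(x(r))=s(r)$. Put
\[
p=\frac{dx}{dr}=\frac n{\nu(x)},\qquad q=\frac xr,\qquad\tau=\frac pq.
\]
Then $\rho=\vr pq^2$, where the soliton quantities are evaluated at $x(r)$. It follows that $\K_1-\C_1+\Q_1=\int p\,\mathcal L\,dr$, with
\[
\mathcal L=\kappa p^3-U\big(\tfrac12Ap^2q^2+Bpq^3\big)+U\vr\big(\tfrac23Ap^3q^4+\tfrac43Bp^2q^5\big).
\]
Now introduce
\[
S=xWq^3-\tfrac1{12}D\,(7q^3-3q^7).
\]
Where $p>0$, we have $\frac{dq}{dr}=\frac{pq}x(1-\frac1\tau)$. Using the definitions of $D$, $W$, and $\kappa$, and collecting powers of $q$ at fixed $\tau$, we find
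\[
p\,\mathcal L-\frac{dS}{dr}=pq^3\Big[UB\,I+\Big(W-\frac{2D}{3x}\Big)\Big(\tau^3-4+\frac3\tau\Big)\Big].
\]
Here $I$ is evaluated with $\sigma=A/B$ and with $\delta$ as in Proposition~\ref{P:bounds}. The right side is nonnegative by that proposition and Lemma~\ref{L:alg}. For fixed $x$ and $q$, the left side is a polynomial in $p$, so it is also nonnegative where $p=0$.

As $r\to\infty$ we have $q\to0$, so $S\to0$. As $r\downarrow r_0$ we have $x\to0$, while $q$ stays bounded because $f\in L^\infty$. Since $D(0)=0$, again $S\to0$. Integrating in $r$ completes the proof.
\end{proof}

\section{The Morawetz estimate and scattering}\label{S5}

\begin{proof}[Proof of Theorem~\ref{Mor}]
By Theorem~\ref{GWP} and Fatou's lemma, we may assume $u_0\in H^2$. Let
\[
v=ru,\qquad\rho=|u|^2,\qquad n=|v|^2,\qquad j=\IM(\bar vv_r),\qquad s=\int_0^rn.
\]
Then $v(t)\in H^2\cap H^1_0(0,\infty)$ solves $iv_t+v_{rr}=(\rho^2-\rho)v$, and so
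\[
s_t=-2j,\qquad j_t=-\partial_r\big(2|v_r|^2-\tfrac12n_{rr}\big)-r^2\partial_r\Pi(\rho).
\]
Fix $\mu>1$ with $\mu m<m_*$. For small $\eps>0$, the function $w_\eps(s)=w(\mu s+\eps)$ is smooth on $[0,\frac m{4\pi}]$ and bounded uniformly in $\eps$. We integrate by parts, which $H^2$ regularity permits, and use $2n|v_r|^2=\frac12n_r^2+2j^2$. The terms in $j^2$ cancel, leaving
\begin{equation}\label{ident}
\begin{aligned}
\frac d{dt}\int w_\eps(s)j\,dr={}&w_\eps(0)|v_r(t,0)|^2+\int w_\eps'(s)n_r^2-\tfrac16w_\eps'''(s)n^4\,dr\\
&+\int\partial_r[r^2w_\eps(s)]\,\Pi(\rho)\,dr.
\end{aligned}
\end{equation}

To bound the middle term, define $x(r)$ by $s_*(x)=\mu s+\eps$, and let $p=x_r=\mu n/\nu(x)$. We have $w'=A/\nu$ and
\[
\nu^4w'''=\nu A''-3\nu'A'-\nu''A+3(\nu')^2A/\nu.
\]
With \eqref{kappa}, this gives
\[
\mu\big[w_\eps'(s)n_r^2-\tfrac16w_\eps'''(s)n^4\big]=A\nu p_r^2+\kappa p^4+\partial_r\big(\tfrac23A\nu'p^3\big).
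\]
Here $x(r)$ stays in a compact subset of $(0,\infty)$, and $p$ vanishes at $r=0$ and $r=\infty$. So the middle term of \eqref{ident} is at least $\mu^3\int k(\mu s+\eps)n^4\,dr$.

We now integrate \eqref{ident} over a compact time interval $J$ and let $\eps\to0$. We use Fatou's lemma for the positive terms. For the negative term we use dominated convergence, based on \eqref{wprop} and \eqref{dom}. The result is
\[
\int_J(\K_\mu-\C_\mu+\Q_\mu)(u(t))\,dt\le C(m)\|\nabla u\|_{L^\infty_tL^2_x}.
\]
By Proposition~\ref{P:sharp}, the integrand is at least $(\sqrt\mu-1)\C_\mu$. Since $w'\gtrsim1$,
\[
\C_\mu(u)\gtrsim\int r^4\rho^3\,dr=\frac1{4\pi}\int_{\R^3}|x|^2|u|^6\,dx.
\]
As $J$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
All constants below depend only on $M(u_0)$ and $E(u_0)$. Let $K$ be a bound for $\|u\|_{L^\infty_tH^1_x}$. The Cauchy--Schwarz and Hardy inequalities give
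\[
\|u\|_{L^4}^8\le4\|\nabla u\|_{L^2}^2\int_{\R^3}|x|^2|u|^6\,dx.
\]
So Theorem~\ref{Mor} yields $\|u\|_{L^8_tL^4_x(\R\times\R^3)}\le C$. On any compact interval $J$, the Strichartz estimates give
\begin{equation}\label{Str}
\|u\|_{S^1(J)}\lesssim K+\big(\|u\|_{L^8_tL^4_x}^2+\|u\|_{L^{10}_{t,x}}^4\big)\|u\|_{S^1(J)}.
\end{equation}

Let $L=L(K)+2$, with $L(K)$ as in Theorem~\ref{Quintic}. Suppose that on $J$ we have $\|u\|_{L^8_tL^4_x}\le\eta\le1$ and $\|u\|_{L^{10}_{t,x}}\le L$. Subdividing $J$ and using \eqref{Str}, we get $\|u\|_{S^1(J)}\le C(K,L)$. Hence
\[
\|\nabla(|u|^2u)\|_{L^2_tL^{6/5}_x}\lesssim\|u\|_{L^8_tL^4_x}^2\|\nabla u\|_{L^4_tL^3_x}\le C(K,L)\eta^2.
\]
If $\eta=\eta(K)$ is small, Theorem~\ref{Quintic} improves the assumed bound to $\|u\|_{L^{10}_{t,x}}\le L-1$. By continuity, $\|u\|_{L^{10}_{t,x}}\le L$ on every interval where $\|u\|_{L^8_tL^4_x}\le\eta$.

A bounded number of such intervals cover $\R$, which proves the $L^{10}_{t,x}$ bound. By \eqref{Str}, $u\in S^1(\R)$. Duhamel's formula then shows that $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\pm\infty$.
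\end{proof}

\begin{thebibliography}{99}

\bibitem{AM1} A. H. Ardila and J. Murphy, \emph{The cubic-quintic nonlinear Schr\"odinger equation with inverse-square potential}, arXiv:2112.07079.

\bibitem{AM2} A. H. Ardila and J. Murphy, \emph{Threshold solutions for the 3d cubic-quintic NLS}, arXiv:2208.08510.

\bibitem{Borell} C. Borell, \emph{Complements of Lyapunov's inequality}, Math. Ann. 205 (1973), 323--331.

\bibitem{CGT} J. Colliander, M. Grillakis, and N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 62 (2009), 920--968.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. 167 (2008), 767--865.

\bibitem{DHR} T. Duyckaerts, J. Holmer, and S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res. Lett. 15 (2008), 1233--1250.

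\bibitem{KM} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006), 645--675.

\bibitem{KMV} R. Killip, J. Murphy, and M. Visan, \emph{Cubic-quintic NLS: scattering beyond the virial threshold}, arXiv:2007.07406.

\bibitem{KOPV} R. Killip, T. Oh, O. Pocovnicu, and M. Visan, \emph{Solitons and scattering for the cubic-quintic nonlinear Schr\"odinger equation on $\R^3$}, Arch. Ration. Mech. Anal. 225 (2017), 469--548.

\bibitem{LR} M. Lewin and S. Rota Nodari, \emph{The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, arXiv:2006.02809.

\bibitem{LS} J.-E. Lin and W. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. 30 (1978), 245--263.

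\bibitem{MO} D. Matthes and H. Osberger, \emph{A convergent Lagrangian discretization for a nonlinear fourth-order equation}, Found. Comput. Math. 17 (2017), 73--126.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{SZ} Q. Su and Z. Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}, arXiv:2609.30228.

\bibitem{TVZ} T. Tao, M. Visan, and X. Zhang, \emph{The nonlinear Schr\"odinger equation with combined power-type nonlinearities}, Comm. Partial Differential Equations 32 (2007), 1281--1343.

\bibitem{Yang} B. Yang, \emph{Finite-time blowup for the 3D focusing cubic nonlinear Schr\"odinger equation}, arXiv:2611.40675.

\bibitem{ZWZ} J. Zhang, C. Wang, and S. Zhu, \emph{Monotonicity conjectures and sharp stability for solitons of the cubic-quintic NLS on $\R^3$}, arXiv:2511.00471.

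\bibitem{Zhang} X. Zhang, \emph{On the Cauchy problem of 3-D energy-critical Schr\"odinger equations with subcritical perturbations}, J. Differential Equations 230 (2006), 422--445.

\end{thebibliography}

\end{document}
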